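\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}{\noindent}{\hfill$\Box$\bigskip}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{A sharp threshold for generalized Tur\'an theorems in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $2\leq m\leq r$ and $\eps>0$, and let
\[
(n/r)^{r-1}p^{(r-1)(r+2)/2}\geq\Big(\frac{2r+2}{r+2}+\eps\Big)\log n.
\]
Then, with high probability, every $K_{r+1}$-free subgraph of $G(n,p)$ with the
maximum number of $m$-cliques is $r$-partite. The constant is best possible.

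Likewise, all triangle-free subgraphs of $G(n,p)$ with the maximum number of
pentagons are homomorphic to $C_5$ above the sharp threshold
$\sqrt{15\log n/(2n)}$.

Both statements follow from one theorem, which turns stability in a dense
generalized Tur\'an problem into an exact result for random graphs.
\end{abstract}

\section*{Introduction}

Given graphs $T$ and $F$, call a subgraph of a graph $G$
\emph{$(T,F)$-extremal} if it is $F$-free and, subject to this, has the most
copies of $T$. We ask when the $(T,F)$-extremal subgraphs of the random graph
$G(n,p)$ have exactly the structure found in $K_n$.

For $T=K_2$ this problem goes back to Babai, Simonovits and Spencer \cite{BSS}.
After the work of Brightwell, Panagiotou and Steger \cite{BPS}, the order of the
threshold for complete $F$ was found by DeMarco and Kahn \cite{DK1,DK2}. Hoshen
and Samotij \cite{HS} and Hoshen, Samotij and Zhukovskii \cite{HSZ} found the
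sharp threshold for all nonbipartite, edge-critical, strictly $2$-balanced $F$.

For other $T$, Alon, Kostochka and Shikhelman \cite{AKS} and Samotij and
Shikhelman \cite{SS} obtained asymptotic results on the maximum number of copies.
To our knowledge, exact results were available only for $p$ close to $1$, where
deterministic theorems such as those of \cite{AS} apply.

We determine the threshold for the exact structure. Write \emph{whp} for ``with
probability tending to $1$''. Say that a property has \emph{sharp threshold}
$p^{\ast}$ if, for every fixed $\eps>0$, it holds whp when
$p\geq(1+\eps)p^{\ast}$ and fails whp when $1/n\ll p\leq(1-\eps)p^{\ast}$. Our
first result is the random version of Zykov's theorem \cite{Zyk}.

\begin{theorem}
\label{th1}Let $2\leq m\leq r$. The property that all $(K_m,K_{r+1})$-extremal
subgraphs of $G(n,p)$ are $r$-partite has sharp threshold
\[
\Big(\frac{2r+2}{r+2}\Big(\frac{r}{n}\Big)^{r-1}\log n\Big)^{\frac{2}{(r-1)(r+2)}}.
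\]
The same holds with $K_m$ replaced by any graph $T$ without isolated vertices,
provided that $r\geq4v(T)^3+11v(T)^2$.
\end{theorem}

The next theorem treats the pentagon problem of Erd\H{o}s, solved for $K_n$ in
\cite{Grz,HHKNR}. It also shows that the threshold can depend on $T$ even when
the extremal graphs are bipartite: for $(K_2,K_3)$ it is $\sqrt{3\log n/n}$.

\begin{theorem}
\label{th2}(i) The property that all $(C_5,K_3)$-extremal subgraphs of $G(n,p)$
are homomorphic to $C_5$ has sharp threshold $\sqrt{15\log n/(2n)}$.

(ii) The property that all $(K_{1,4},K_3)$-extremal subgraphs of $G(n,p)$ are
bipartite has sharp threshold $\sqrt{(9+3\sqrt3)\log n/(2n)}$.
\end{theorem}

To state the general result, let $P$ be a graph on $[r]$ with at least one edge,
and let $\alpha_1,\ldots,\alpha_r$ be positive numbers with sum $1$. A
\emph{$P$-coloring} is a homomorphism to $P$. Write $P_\alpha(n)$ for a blow-up
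of $P$ of order $n$ with classes of size $\alpha_in\pm1$, and $\ex(n,T,F)$ for
the maximum number of copies of $T$ in an $F$-free graph of order $n$. Call
$(P,\alpha)$ a \emph{template} for $(T,F)$ if:

(a) every homomorphism $P\to P$ is an automorphism, and $F$ is not $P$-colorable;

(b) every $F$-free graph of order $n$ with $\ex(n,T,F)-o(n^{v(T)})$ copies of $T$
differs from a copy of $P_\alpha(n)$ in $o(n^2)$ edges;

(c) for large $n$, adding any edge to $P_\alpha(n)$ creates a copy of $F$;

(d) for large $n$, if $S\subset[r]$ lies in the neighborhood of no vertex of $P$,
then joining a new vertex to the classes of $P_\alpha(n)$ indexed by $S$ creates
a copy of $F$.

By (c), the least number of copies of $F$ created by adding an edge to
$P_\alpha(n)$ is $(\zeta+o(1))n^{v(F)-2}$ for some $\zeta>0$. As usual, $m_2(F)$
is the maximum of $(e(J)-1)/(v(J)-2)$ over $J\subset F$ with $v(J)\geq3$, and $F$
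is \emph{strictly $2$-balanced} if only $J=F$ attains it. Set $m_2(K_2)=0$.

\begin{theorem}
\label{main}Let $F$ be strictly $2$-balanced, let $T$ be a graph without isolated
vertices with $m_2(T)<m_2(F)$, and let $(P,\alpha)$ be a template for $(T,F)$.
The property that all $(T,F)$-extremal subgraphs of $G(n,p)$ are $P$-colorable
has sharp threshold $p^{\ast}$, given by
\[
\zeta n^{v(F)-2}(p^{\ast})^{e(F)-1}=\big(2-1/m_2(F)\big)\log n.
\]
\end{theorem}

The sharp threshold of \cite{HS,HSZ} is the case $T=K_2$, $P=K_r$. The arguments
in \cite{DK2,HS,HSZ} use that a new edge increases all cuts that it crosses by
the same amount. When copies of $T$ are counted, the gain depends on the cut and
may be zero. We overcome this with two lemmas that hold for rather general
objective functions.

Fix $P$ as in (a), the numbers $\alpha_i$, and a sequence $\eps_n\to0$ with
$\eps_n\geq1/n$. Let $V=[n]$, and let $\cP$ be the set of maps $\pi:V\to[r]$ with
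$|\pi^{-1}(i)|=(\alpha_i\pm\eps_n)n$ for all $i$, listed in a fixed order. For
any $\pi:V\to[r]$, let $K_\pi$ be the graph of all pairs that $\pi$ maps to edges
of $P$.

A \emph{score} is a real function $g(G,\pi)$ of a graph $G$ on $V$ and a map
$\pi\in\cP$ that depends only on $\pi$ and $G\cap K_\pi$, and grows by at least
$1$ when a new edge of $K_\pi$ is added to $G$. Let $\Phi(G)=\max_\pi g(G,\pi)$,
let $\pi_G$ be the first maximizer, and set
\[
\cR(G,d)=\{\pi\in\cP:g(G,\pi)\geq\Phi(G)-d\}.
\]

\begin{lemma}
\label{rigid}Fix $\delta>0$. Let $n^{\delta-1}\leq p\leq1-\delta$ and
$0\leq d\leq(\log n)^{O(1)}$, and let $n$ be sufficiently large. For every score,
with probability at least $1-n^{-\delta/8}$, the graph $G=G(n,p)$ has a set $Z$
of at most $n^{1-\delta/8}$ vertices such that each $\pi\in\cR(G,d)$ agrees
outside $Z$ with $\sigma\circ\pi_G$ for some automorphism $\sigma$ of $P$.
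\end{lemma}

For ordinary cuts, such rigidity was proved in \cite{HSZ}, following
\cite{BPS,DK2}; as shown in \cite{HSZ}, it breaks down when $d\gg\sqrt{np}$. The
second lemma is a substitute that holds at all scales. For $w\in[r]^s$, put
$\alpha(w)=\alpha_{w_1}\cdots\alpha_{w_s}$.

\begin{lemma}
\label{sample}Fix $\delta,\eta,L>0$ and an integer $s\geq1$, and let
$n^{\delta-1}\leq p\leq1-\delta$. For every score, whp $G=G(n,p)$ has the
following property. If $k$ is a power of $2$ with $\sqrt{\log n}\leq k\leq n^3$,
and $a_1,\ldots,a_k$ are independent uniform elements of $V^s$, then
$\cR=\cR(G,Lk)$ satisfies
\begin{equation}
\E\min_{\pi\in\cR}|\{j\leq k:\pi(a_j)=w\}|\geq(1-\eta)\alpha(w)k
\quad\text{for all }w\in[r]^s.\label{narrow}
\end{equation}
\end{lemma}

\section*{Proofs}

We identify graphs on $V$ with their edge sets, and write:

- $v(J)$ and $e(J)$ for the numbers of vertices and edges of a graph $J$;

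- $N(H)$ for the number of copies of $T$ in $H$;

- $\Delta(H)$ for the maximum degree of $H$;

- $\Prob(G)$ for the probability that $G(n,p)$ equals $G$.

Five known results will be used. The first is Janson's inequality; see
\cite[Chapter 2]{JLR}.

\begin{fact}
\label{janson}Choose the elements of a finite set independently, and let $X$
count the members of a family of subsets that are chosen entirely. Let
$\lambda=\E X$, and let $\Lambda$ be the expected number of ordered pairs of
distinct intersecting members that are both chosen. Then
$\Prob(X=0)\leq e^{-\lambda+\Lambda}$, and
$\Prob(X\leq\lambda-u)\leq e^{-u^2/(2\lambda+2\Lambda)}$ for $u\geq0$.
\hfill$\square$
\end{fact}

The second is a case of the Kim--Vu inequality \cite{KV}.

\begin{fact}
\label{kimvu}In Fact \ref{janson}, let the ground set have at most $n^2$
elements, and let all members have the same fixed size $t$. Let $\lambda'$ be the
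maximum, over nonempty sets $S$, of the expected number of chosen members
containing $S$, given that $S$ is chosen. Then
$X\leq\lambda+\sqrt{(\lambda+\lambda')\lambda'}(\log n)^{2t+1}$ with probability
$1-n^{-\omega(1)}$.\hfill$\square$
\end{fact}

The third is Wu's logarithmic Sobolev inequality \cite{Wu}.

\begin{fact}
\label{wu}Let $f$ be a bounded function of finitely many independent Poisson
variables with means $\lambda_i$, and let $D_if$ be its increment when the $i$th
variable grows by $1$. With $\varphi(x)=xe^x-e^x+1$, we have
$\E(fe^f)-\E e^f\log\E e^f\leq\E\big(e^f\sum_i\lambda_i\varphi(D_if)\big)$.
\hfill$\square$
\end{fact}

The fourth is a case of \cite[Theorem 5.2]{LR}. Here $\mathbf{A}$ is the
adjacency matrix of $G(n,p)$ and $\mathbf{J}$ is the all-ones matrix.

\begin{fact}
\label{norm}If $\delta>0$ is fixed and $p\geq n^{\delta-1}$, then
$\|\mathbf{A}-p\mathbf{J}\|=O(\sqrt{np})$ with probability at least $1-1/n$.
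\hfill$\square$
\end{fact}

The last is the usual combination of the sparse regularity lemma with the
K{\L}R theorem for random graphs \cite{CGSS}; the graph $R$ is the reduced graph.

\begin{fact}
\label{klr}Fix $\gamma>0$ and let $p\gg n^{-1/m_2(F)}$. Whp, for every $F$-free
$H\subset G(n,p)$, there are an equipartition of $V$ into $t$ parts, with
$1/\gamma\leq t=O(1)$, and an $F$-free graph $R$ on $[t]$, such that all but
$\gamma n^2p$ edges of $H$ join parts adjacent in $R$.\hfill$\square$
\end{fact}

\subsubsection*{Proof of Lemma \ref{rigid}}

\begin{proof}
Condition (a) has two simple consequences. First, for $i\neq j$, some neighbor of
$j$ in $P$ is not a neighbor of $i$; otherwise, sending $j$ to $i$ and fixing the
other vertices would be a homomorphism. Second,

\smallskip
$(\ast)$ \emph{if $\pi\in\cP$ and $\pi':V\to[r]$ satisfy
$|K_\pi\setminus K_{\pi'}|=o(n^2)$, then $\pi'=\sigma\circ\pi$ on all but $o(n)$
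vertices, for some automorphism $\sigma$.}
\smallskip

Indeed, let $\sigma(i)$ be a most frequent value of $\pi'$ on $\pi^{-1}(i)$. Then
$\sigma$ is a homomorphism, hence an automorphism. If another value occurred
$\Omega(n)$ times on $\pi^{-1}(i)$, using it in place of $\sigma(i)$ would give a
noninjective homomorphism.

Let $V_1,\ldots,V_r$ be the classes of $\pi_G$. Call a pair \emph{wrong} if it is
not in $K_{\pi_G}$, and call a vertex \emph{regular} if it has
$p|V_i|\pm(np)^{2/3}$ neighbors in each $V_i$. Applying
$\mathbf{A}-p\mathbf{J}$ to the indicator vectors of the classes, we see that
only $O(n(np)^{-1/3})$ vertices are irregular whenever the bound of Fact
\ref{norm} holds.

Set $h=\lceil4(d+1)\log n\rceil$. Let $\rho_v(G)$ be the proportion of the
$h$-sets $S$ of wrong nonedges at $v$ with $\pi_{G\cup S}=\pi_G$, or $0$ if $v$
has fewer than $h$ wrong nonedges.

Suppose that $v$ is regular and has $a$ wrong edges and $b$ wrong nonedges. Let
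$S$ be an $h$-set of wrong edges at $v$. Deleting $S$ preserves the score of
$\pi_G$ and raises no score, so $\pi_{G\setminus S}=\pi_G$. All pairs inside the
class of $v$ are wrong, and so $a=\Theta(np)$ and
$b/a=(1+O((np)^{-1/3}))(1-p)/p$. Therefore
\[
\Prob(G)\binom{a}{h}^{-1}\leq\big(1+O(h(np)^{-1/3})\big)\,
\Prob(G\setminus S)\binom{b+h}{h}^{-1}.
\]
Summing over $G$ and $S$, we get
$\Prob(v\text{ is regular})\leq(1+O(h(np)^{-1/3}))\E\rho_v$. Hence
\[
\E\sum_v(1-\rho_v)=O\big(hn(np)^{-1/3}\big).
\]

Call $v$ \emph{soft} if, for some $\pi\in\cR(G,d)$, at least $n/\log n$ wrong
nonedges at $v$ lie in $K_\pi$. By Chebyshev's inequality, a random $h$-set of
wrong nonedges at a soft vertex contains more than $d$ of these with probability
at least $1/2$. Adding such a set makes $\pi$ better than $\pi_G$, so
$\rho_v\leq1/2$. Let $Z$ be the set of soft or irregular vertices. Then
$\E|Z|=o(n^{1-\delta/4})$. Thus, with probability at least $1-n^{-\delta/8}$,
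both $|Z|\leq n^{1-\delta/8}$ and the bound of Fact \ref{norm} hold. Assume that
they do.

Let $\pi\in\cR(G,d)$. The graph $K_\pi\setminus K_{\pi_G}$ contains $o(n^2)$
nonedges of $G$. It is an edge-disjoint union of at most $r^4$ complete bipartite
graphs, so Fact \ref{norm} and $p\leq1-\delta$ show that it has $o(n^2)$ edges
altogether. Since $|K_\pi|=|K_{\pi_G}|+o(n^2)$, statement $(\ast)$ gives
$\pi=\sigma\circ\pi_G$ on all but $o(n)$ vertices.

Suppose that $v\in V_i\setminus Z$ and $\pi(v)=\sigma(j)$ with $j\neq i$. Choose
$l$ adjacent to $j$ but not to $i$. Being regular, $v$ has $\Omega(n)$ nonedges
to $V_l$. All of them are wrong, and all but $o(n)$ lie in $K_\pi$. So $v$ is
soft, a contradiction.
\end{proof}

\subsubsection*{Proof of Lemma \ref{sample}}

\begin{proof}
Assume that $\eta<1$, and fix $w$ and $k$. Put $K=4L/(\eta\alpha(w))$, and let
$b$ be a fixed power of $2$ with $r!/\sqrt b\leq\eta\alpha(w)/8$. Split
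$a_1,\ldots,a_k$ into $m=k/b$ blocks of length $b$, and let $X_j(\pi)$ count the
tuples $a$ in the $j$th block with $\pi(a)=w$. For any fixed tuples,
\[
g_j(G,\pi)=g(G,\pi)-K\big(X_1(\pi)+\cdots+X_j(\pi)\big)
\]
is again a score. Let $\Phi_j$ be its maximum.

Call $j\in\{0,\ldots,m-1\}$ \emph{good} if the conclusion of Lemma \ref{rigid}
holds for $g_j$ with $d=Kb$. This depends only on $G$ and the first $j$ blocks,
and fails with probability at most $n^{-\delta/8}$. By Markov's inequality, with
probability $1-O(n^{-\delta/8})$ the graph $G$ is such that the expected number
of good indices is at least $(1-\eta/4)m$. Fix such a $G$.

A maximizer $\pi$ of $g_{j+1}$ satisfies
\[
g_j(G,\pi)\geq\Phi_j-Kb\quad\text{and}\quad\Phi_j-\Phi_{j+1}\geq KX_{j+1}(\pi).
\]
If $j$ is good, then outside a set of $o(n)$ vertices $\pi$ agrees with one of at
most $r!$ members of $\cP$; both the set and these members can be chosen before
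block $j+1$ is drawn. For each of these members, $X_{j+1}$ is binomial with mean
$(\alpha(w)+o(1))b$ and variance at most $b$. So, given the first $j$ blocks, the
expectation of $X_{j+1}(\pi)$ is at least
\[
(\alpha(w)-o(1))b-r!\sqrt b\geq(1-\eta/4)\alpha(w)b.
\]
Summing over $j$, we obtain $\E(\Phi_0-\Phi_m)\geq K(1-\eta/2)\alpha(w)k$. On the
other hand,
\[
\Phi_0-\Phi_m\leq Lk+K\min_{\pi\in\cR(G,Lk)}\sum_{j=1}^mX_j(\pi),
\]
and (\ref{narrow}) follows. As there are only $O(\log n)$ pairs $(w,k)$, a union
bound finishes the proof.
\end{proof}

\subsubsection*{Preparation for Theorem \ref{main}}

From now on $T$, $F$, $P$ and $\alpha$ are as in Theorem \ref{main}, and
``extremal'' means $(T,F)$-extremal. Unless stated otherwise, $G=G(n,p)$ with
$p\geq n^{-1/m_2(F)}/\log n$. Set
\[
s=v(T)+v(F),\qquad\tau=n^{v(T)-2}p^{e(T)-1},\qquad\nu=n^{v(F)-2}p^{e(F)-1}.
\]
By the assumptions on $m_2$, we can fix $0<\delta<\min_i\alpha_i/(8s)$ so that
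\begin{equation}
n^{v(J)-2}p^{e(J)-1}\geq n^{\delta}\label{bal}
\end{equation}
whenever $J$ is a subgraph of $T$ or a proper subgraph of $F$, with $v(J)\geq3$
and $e(J)\geq1$. Since $F$ is nonbipartite, it properly contains a path with two
edges, and so $np\geq n^\delta$.

Whp $G$ has the following properties, where $C_0$ is a constant.

\smallskip
(G1) The bound of Fact \ref{norm} holds, all degrees are $(1+o(1))np$, and all
codegrees are $O(np^2+\log n)$.

(G2) Every edge lies in at most $C_0\tau$ copies of $T$. If $\nu=O(\log n)$, then
every edge lies in at most $\ell=(\log n)^{2e(F)+1}$ copies of $F$.

(G3) Let $J$ be $T$ or a proper subgraph of $F$. For all sets $U_z\subset V$,
$z\in V(J)$, the number of embeddings of $J$ in $G$ taking each $z$ into $U_z$ is
$p^{e(J)}\big(\prod_z|U_z|+o(n^{v(J)})\big)$.
\smallskip

The degree and codegree bounds follow from Chernoff's inequality, and (G2) from
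Fact \ref{kimvu} and (\ref{bal}). By Fact \ref{janson} and (\ref{bal}), a count
in (G3) falls short of its mean by $\gamma n^{v(J)}p^{e(J)}$ with probability
$e^{-\Omega(\gamma^2n^2p)}$, which allows a union bound over the sets. For the
upper bound we pass to the complement, as in \cite{SS}: the total number of
embeddings is concentrated by Chebyshev's inequality, and the complement of
$\prod_zU_z$ is a disjoint union of boundedly many product sets.

The approximate structure comes from regularity, along the lines of \cite{AKS}.

\begin{lemma}
\label{stab}If $\eps_n\to0$ slowly enough, then whp the following holds. Let $H$
be extremal, and let $\pi:V\to[r]$ minimize $|H\setminus K_\pi|$. If
$p\geq p^{\ast}$ or $H$ is $P$-colorable, then $|H\setminus K_\pi|\leq\eps_nn^2p$
and $\sigma\circ\pi\in\cP$ for some automorphism $\sigma$.
\end{lemma}

\begin{proof}
\textbf{Proof} Let $\rho=\lim N(P_\alpha(n))/n^{v(T)}$. By (a) and (b), we have
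$\ex(n,T,F)=(\rho+o(1))n^{v(T)}$. Comparing $H$ with $G\cap P_\alpha(n)$, we get
$N(H)\geq(\rho-o(1))n^{v(T)}p^{e(T)}$.

If $p\geq p^{\ast}$, apply Fact \ref{klr}. By (G2) and (G3),
\[
N(H)\leq\big(N(R)/t^{v(T)}+O(\gamma)\big)n^{v(T)}p^{e(T)}.
\]
So, by (b), $R$ becomes $P$-colorable after deleting $\gamma't^2$ edges, where
$\gamma'\to0$ as $\gamma\to0$. Lifting the coloring to $V$ shows that
$|H\setminus K_\pi|\leq(\gamma+2\gamma')n^2p$.

Thus $|H\setminus K_\pi|=o(n^2p)$ in both cases. Now (G2) and (G3) give
$N(K_\pi)\geq(\rho-o(1))n^{v(T)}$. By (b) and $(\ast)$, the classes of some
$\sigma\circ\pi$ have sizes $(\alpha_i+o(1))n$.
\end{proof}

Fix such a sequence $\eps_n$, and note that $K_{\sigma\circ\pi}=K_\pi$.

No multiple of $N(G\cap K_\pi)$ need be a score, since an edge may lie in no copy
of $T$. We therefore allow edges to be discarded for a fixed reward. For a small
constant $c>0$, to be chosen in Lemma \ref{light}, let
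\[
g(G,\pi)=\max_{B\subset G\cap K_\pi}\Big(\frac{N(B)}{c\tau}+|G\cap K_\pi|-|B|\Big).
\]
This is a score, and we use no other below. Put $C_1=\max\{1,C_0/c\}$. If $G$
satisfies (G2) and $G'$ is obtained from $G$ by deleting at most $j$ edges, then
$0\leq g(G,\pi)-g(G',\pi)\leq C_1j$. Hence, for all $x\geq0$,
\begin{equation}
\cR(G,x)\subset\cR(G',x+C_1j),\qquad\cR(G',x)\subset\cR(G,x+C_1j).\label{lip}
\end{equation}

\subsubsection*{A Poisson bound for nearly optimal colorings}

The next lemma bounds a lower tail for all nearly optimal colorings at once, with
essentially the exponent that holds for one fixed coloring.

A \emph{system} consists of a finite set $X$, sets $W_x\subset[r]^s$ for
$x\in X$, and a family $\cK$ of \emph{items}. Each item $\kappa$ carries a set
$E(\kappa)$ of $t$ pairs of vertices, where $1\leq t\leq s^2$, and a set of
\emph{labels} in $X\times V^s$. The label sets are disjoint, have equal size, and
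cover a $1-o(1)$ fraction of $X\times V^s$. For each $\pi$, the condition
$\pi(a)\in W_x$ must hold for all labels $(x,a)$ of $\kappa$ or for none; in the
first case $\kappa$ \emph{fits} $\pi$. Let $\beta$ be the average over $x$ of
$\alpha(W_x)=\sum_{w\in W_x}\alpha(w)$.

Let $G=G_1\cup G_2$, where $G_1=G(n,p_1)$ and $G_2$ is any fixed graph.
Independently, mark each item with probability $\theta$. An item is
\emph{present} if it is marked and $E(\kappa)\subset G_1$. Let $\lambda$ be the
expected number of present items, and $\Lambda$ the expected number of ordered
pairs of distinct present items with a common edge. The system \emph{fails} if
for some $\pi\in\cR(G,\lambda)$ every family of edge-disjoint present items
fitting $\pi$ has fewer than $\eta\lambda$ members.

\begin{lemma}
\label{poisson}Let $p\leq1-\delta$. For every $\eps>0$ there are
$0<\eta<1/2$, not depending on $c$, and a set $\cG$ of graphs containing $G(n,p)$
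whp, with the following property. Suppose that $p_1\leq\eta$, that $\theta=1$ or
$\theta\leq\eta$, that $\log n\leq\lambda\leq n^3$, and that
$\Lambda\leq\eta\lambda$. Then, for large $n$,
\[
\Prob(G\in\cG\text{ and the system fails})\leq e^{-(\beta-\eps)\lambda}.
\]
\end{lemma}

\begin{proof}
\textbf{Proof} Put $\eta_1=2^{-r^s}\eta$ and $L=2(1+8s^2C_1)/\eta_1$. Let $\cG$
consist of the graphs satisfying (G2) and the conclusion of Lemma \ref{sample}.
Let $k$ be the power of $2$ in $(\eta_1\lambda/2,\eta_1\lambda]$, and call a
nonempty family $\cR\subset\cP$ \emph{narrow} if it satisfies (\ref{narrow}).
Nonempty subfamilies of a narrow family are narrow.

First we study a model without overlaps. Fix a narrow family $\cR$. Give the
items independent Poisson weights of mean $\mu=\theta p_1^t=\lambda/|\cK|$. Let
$Y$ be the minimum, over $\pi\in\cR$, of the total weight of the items fitting
$\pi$.

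The weights can be generated by dropping a Poisson number of independent uniform
points in $X\times V^s$, with a suitable mean $(1+o(1))\lambda$, and giving each
item the points on its labels. Sort the points $(x,a)$ into at most $2^{r^s}$
groups according to $W_x$. Cut each group into blocks of $k$ points, leaving
fewer than $k$ points over, and apply (\ref{narrow}) to each block. At most
$\eta\lambda$ points are left over, and the expected number of points that belong
to no item is $o(\lambda)$. Hence $\E Y\geq(\beta-3\eta)\lambda$. Also, for each
$\pi\in\cP$, the items fitting $\pi$ have expected total weight at most
$b=(\beta+\eta)\lambda$.

Raising one weight by $1$ increases $Y$ by $0$ or $1$. It can increase $Y$ only
if the item fits a given minimizer. So, by Fact \ref{wu}, the function
$\psi(u)=\log\E e^{-uY}$ satisfies $u\psi'-\psi\leq b\varphi(-u)$ for $u>0$. As in
Herbst's argument, rewrite this as $(\psi/u)'\leq b((e^{-u}-1)/u)'$ and integrate,
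getting $\psi(u)\leq-u\E Y+b(e^{-u}-1+u)$. By Markov's inequality,
\begin{equation}
\Prob(Y<\eta\lambda)\leq\exp\big((5u\eta+e^{-u}-\beta)\lambda\big).\label{tail}
\end{equation}
Call $I\subset\cK$ \emph{poor} for $\cR$ if some $\pi\in\cR$ is fitted by fewer
than $\eta\lambda$ members of $I$. The weights equal the indicator of $I$ with
probability $e^{-\lambda}\mu^{|I|}$, and so
\begin{equation}
\sum_{I\text{ poor}}\mu^{|I|}\leq e^{\lambda}\,\Prob(Y<\eta\lambda).\label{poor}
\end{equation}

Now return to the system. Given an outcome $\omega$, that is, $G_1$ and the
marks, choose a maximal family $I$ of edge-disjoint present items. With
$j=\lceil4\lambda\rceil$, we have
$\Prob(|I|\geq4\lambda)\leq\lambda^j/j!\leq e^{-\lambda}$.

Suppose that $|I|<4\lambda$, that $G\in\cG$, and that the system fails. Delete the
edges of the members of $I$ from $G_1$, and, if $\theta<1$, erase their marks.
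Let $\omega_0$ be the new outcome, and $G_0$ the union of its graph with $G_2$.
The pair $(\omega_0,I)$ determines $\omega$, and
\[
\Prob(\omega)\leq\Prob(\omega_0)\,\mu^{|I|}(1-\eta)^{-4(s^2+1)\lambda}.
\]
Put $\cR_0=\cR(G_0,(1+4s^2C_1)\lambda)$, which depends only on $\omega_0$. By
(\ref{lip}),
\[
\cR(G,\lambda)\subset\cR_0\subset\cR(G,Lk).
\]
Thus $\cR_0$ is narrow, and $I$ is poor for $\cR_0$.

By the maximality of $I$, no item is present in $\omega_0$. By Fact
\ref{janson}, such outcomes have total probability at most
$e^{-\lambda+\eta\lambda}$. Summing first over $I$, by (\ref{poor}) and
(\ref{tail}), and then over $\omega_0$, we bound the probability in the lemma by
\[
e^{-\lambda}+\exp\Big(\big((8s^2+9+5u)\eta+e^{-u}-\beta\big)\lambda\Big).
\]
It remains to choose $u$ large and then $\eta$ small, in terms of $\eps$ and $s$.
\end{proof}

In applications we take $p_1\leq p$, write $G(n,p)$ as the union of $G_1$ and an
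independent random graph, and condition on the latter. The bound also holds
conditionally on $G(n,p)$ containing a prescribed graph, since that graph can be
added to $G_2$.

\subsubsection*{Three applications of the Poisson bound}

The first application shows that the optimal coloring gains nothing by discarding
edges. The other two treat the edges outside $K_\pi$, split into a low-degree and
a high-degree case as in \cite{DK2,HS}.

\begin{lemma}
\label{light}If $c$ is small enough, then whp
$\Phi(G)=N(G\cap K_{\pi_G})/(c\tau)$.
\end{lemma}

Fix such a $c$. In the next two lemmas, $0<\eps<1$ is fixed and
$p\geq(1+\eps)p^{\ast}$. For $H\subset G$ and $\pi\in\cP$, we write
$M=(G\cap K_\pi)\setminus H$.

\begin{lemma}
\label{low}There is $0<\xi<1$ such that whp the following holds. If $H\subset G$
is $F$-free, $\emptyset\neq Q\subset H\setminus K_\pi$, $\Delta(Q)\leq\xi np$ and
$\pi\in\cR(G,2C_1|Q|)$, then $|M|>2C_1|Q|$.
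\end{lemma}

\begin{lemma}
\label{high}Fix $0<\xi<1$, $L>0$, and a set $S$ as in (d). Whp the following
holds for all $1\leq k\leq\sqrt{\eps_n}\,n$. If $H\subset G$ is $F$-free,
$\pi\in\cR(G,Lknp)$, and there are $k$ vertices each having at least $\xi np$
$H$-neighbors in $\pi^{-1}(i)$ for every $i\in S$, then $|M|>Lknp$.
\end{lemma}

Note that every edge of $P$ is the image of an edge of $T$ under some
$P$-coloring of $T$. Otherwise we could delete $\Omega(n^2)$ edges of
$P_\alpha(n)$ without losing a copy of $T$, contrary to (b).

For $p>1-\delta$ the three lemmas are easy. By (G1), any $s$ or fewer vertices
have at least $\alpha_in/2$ common neighbors in the $i$th class of any
$\pi\in\cP$. Embedding greedily, we see that every edge of $G\cap K_\pi$ lies in
$\Omega(\tau)$ copies of $T$ in $G\cap K_\pi$, which gives Lemma \ref{light}.
Similarly, every edge of $Q$ lies in $\Omega(n^{v(F)-2})$ copies of $F$ whose
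other edges are in $G\cap K_\pi$. Each such copy meets $M$, and an edge of $M$
lies in $O(\xi n^{v(F)-2})$ of them; this gives Lemma \ref{low}. In Lemma
\ref{high}, conditions (d) and (G3) show that any one of the $k$ vertices lies in
$\Omega(n^{v(F)-1})$ copies of $F$ whose edges at that vertex are in $H$ and
whose other edges are in $G\cap K_\pi$. Hence $|M|=\Omega(n^2)>Lknp$.

So we assume that $p\leq1-\delta$ in the three proofs.

The first two proofs use the following \emph{rooted system}. Let $J\in\{T,F\}$
have at least two edges. Let $R$ be a graph on $V$ with $q\geq1$ edges and
$\Delta(R)=o(n)$, and let $\chi$ assign colors in $[r]$ to the ends of its edges.
The items are the copies of $J$ in $K_n$ that contain an edge of $R$, the
\emph{root}, and whose vertex set spans no other edge of $R$. The set $E(\kappa)$
consists of the edges other than the root. An item fits $\pi$ if $E(\kappa)$ is
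mapped to edges of $P$ when the root is colored by $\chi$ and the other vertices
by $\pi$.

To label the items, orient the edges of $R$, and let $X$ consist of the pairs
formed by an edge of $R$ and an oriented edge of $J$ to be placed on it. The
first $v(J)-2$ entries of $a\in V^s$ list the images of the other vertices of
$J$. Each item has $|\mathrm{Aut}\,J|\,n^{s-v(J)+2}$ labels, and the uncovered
fraction is $O(\Delta(R)/n)$. So this is a system. We claim that
\begin{equation}
\frac{\Lambda}{\lambda}=O\Big(\theta n^{v(J)-2}p^{e(J)-1}
\Big(n^{-\delta}+\frac{\Delta(R)}{np}\Big)\Big).\label{overlap}
\end{equation}
Condition on an item $\kappa$ being present. Count the other present items that
meet it in a given graph $J'$ containing an edge of $E(\kappa)$; such a $J'$ is a
proper subgraph of $J$. Up to a constant, their expected number is at most
$\theta n^{v(J)-2}p^{e(J)-1}$ times
\[
\frac{1}{n^{v(J')-2}p^{e(J')-1}},\qquad
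\frac{\Delta(R)}{n^{v(J')-1}p^{e(J')}},\qquad\text{or}\qquad
\frac{q}{n^{v(J')}p^{e(J')}},
\]
according as their root is that of $\kappa$, has one end in $\kappa$, or avoids
$\kappa$. In the first case $v(J')\geq3$, and (\ref{bal}) applies. In the other
two, use $n^{v(J')}p^{e(J')}\geq n^2p$ and $q\leq n\Delta(R)$. This proves
(\ref{overlap}).

\subsubsection*{Proof of Lemma \ref{light}}

\begin{proof}
If $T=K_2$, any $c\leq1$ will do. Otherwise call an edge of $G\cap K_{\pi_G}$
\emph{light} if it lies in fewer than $ce(T)\tau$ copies of $T$ in that graph. If
no edge is light, deleting any $j$ edges destroys at least $c\tau j$ copies, and
the assertion follows.

Take the rooted system with $J=T$, a single root $e$, and a coloring $\chi$
mapping $e$ to an edge of $P$. As noted above, some $P$-coloring of $T$ uses that
edge, so $\beta\geq\beta_0$ for a constant $\beta_0>0$. Apply Lemma \ref{poisson}
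with $\beta_0/2$ in place of $\eps$. Let $p_1=\eta p$, and choose $\theta$ so that
$\lambda=(6/\beta_0)\log n$. Then $\theta\tau=O(\lambda)$, with a constant not
depending on $c$. In particular $\theta=o(1)$, and $\Lambda=o(\lambda)$ by
(\ref{overlap}). Choose $c$ so that $ce(T)\theta\tau\leq\eta\lambda/2$.

Suppose that $e$ is light and that $\pi_G$ agrees with $\chi$ on $e$. The marks
are independent of $G$. So, with probability at least $1/2$, fewer than
$\eta\lambda$ copies of $T$ through $e$ in $G\cap K_{\pi_G}$ are marked, and the
system fails. Hence the probability that $G\in\cG$ and $e$ is light with colors
$\chi$ is at most $2n^{-3}$. Now sum over $e$ and $\chi$.
\end{proof}

\subsubsection*{Proof of Lemma \ref{low}}

\begin{proof}
Apply Lemma \ref{poisson} with $\eps'=\eps\zeta/(8e(F))$ in place of $\eps$. Put
$\theta_0=4\log n/(\zeta\eta^{e(F)-1}\nu)$. If $\theta_0\leq\eta$, let
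$\theta=\theta_0$ and $p_1=\eta p$. Otherwise $\nu=O(\log n)$ and $p=o(1)$, and we
let $\theta=1$ and $p_1=p$. In both cases $\theta\nu=O(\log n)$, and
$\nu_1=\theta n^{v(F)-2}p_1^{e(F)-1}$ satisfies
\[
\zeta\nu_1\geq(1+\eps)\log(n^2p).
\]

Take a rooted system with $J=F$ and $\Delta(R)\leq\gamma np/\log n$, in which
$\chi$ maps no edge of $R$ to an edge of $P$. By (\ref{overlap}), we have
$\Lambda\leq\eta\lambda$ if the constant $\gamma>0$ is small enough. Moreover,
$\lambda\leq2e(F)q\nu_1$, and the definition of $\zeta$ gives
$\beta\lambda\geq(1-o(1))q\zeta\nu_1$. Therefore $q\log n\leq\lambda\leq n^3$ and
\[
(\beta-\eps')\lambda\geq(1-\eps/3)q\zeta\nu_1\geq(1+\eps/3)q\log(n^2p).
\]
Consequently, the probability that $G\in\cG$ and some such system with
$R\subset G$ fails is at most
\[
\sum_{q\geq1}(r^2n^2p)^q(n^2p)^{-(1+\eps/3)q}=o(1).
\]

Assume that none fails. Put $K=3C_1/\eta$ and $\xi=\gamma/(2K)$, and let $H$, $Q$
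and $\pi$ be as in the lemma. By Vizing's theorem, $Q$ splits into
$h=\lfloor\xi np\rfloor+1$ matchings. Let $R$ be the union of the
$\lceil Kh/\log n\rceil$ largest ones, and let $\chi$ be the restriction of
$\pi$. Then $\Delta(R)\leq\gamma np/\log n$ and $q\geq K|Q|/\log n$. So
$\lambda\geq K|Q|$ and $\pi\in\cR(G,\lambda)$.

We obtain at least $\eta\lambda\geq3C_1|Q|$ disjoint sets
$E(\kappa)\subset G\cap K_\pi$, each forming a copy of $F$ with an edge of $H$.
Each of them meets $M$.
\end{proof}

\subsubsection*{Proof of Lemma \ref{high}}

\begin{proof}
By (d), there are a vertex $y$ of $F$, with neighbors $z_1,\ldots,z_D$, and a
$P$-coloring $\chi$ of $F-y$ such that all $\chi(z_i)$ lie in $S$. A \emph{frame}
is a set $U$ of $k$ vertices together with, for each $v\in U$, disjoint sets
$A_1(v),\ldots,A_D(v)\subset V\setminus\{v\}$ of size $\lfloor\xi np/D\rfloor$.
It \emph{lies in} $G$ if each $v\in U$ is joined to all of
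$A(v)=\bigcup_iA_i(v)$. The expected number of frames lying in $G$ is at most
\begin{equation}
n^k\,\E(D+1)^{\sum_{v\in U}\deg v}\leq n^k\big(1+(D+1)^2p\big)^{kn}
\leq e^{(D+2)^2knp}.\label{frames}
\end{equation}

Fix a frame lying in some graph that satisfies (G1). Its items are the injections
$\phi:V(F)\to V$ with $\phi(y)\in U$ and $\phi(z_i)\in A_i(\phi(y))$ for all $i$.
The set $E(\phi)$ is the image of the edge set of $F-y$. In a label $(x,a)$, the
element $x$ lists the images of $y,z_1,\ldots,z_D$, and the initial entries of
$a$ list the images of the remaining vertices. An item fits $\pi$ if
$\pi\circ\phi=\chi$ on these remaining vertices. This is a system with
$\beta\geq\beta_0=(\min_i\alpha_i)^s$.

Apply Lemma \ref{poisson} with $\beta_0/2$ in place of $\eps$. Choose a constant
$K$ with $\eta K>L$ and $\beta_0K/2\geq(D+2)^2+1$. Let $p_1=\eta p$, and choose
$\theta$ so that $\lambda=Kknp$. Then $\theta=\Theta(1/\nu)=o(1)$.

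We show that $\Lambda=o(\lambda)$. For $0\leq j\leq D$, put
\[
S_j=\sum_{v,v'\in U}\Big(\frac{|A(v)\cap A(v')|}{np^2}\Big)^j.
\]
Clearly $S_0=k^2$. By (G1), we have
$np^2S_1\leq\|\mathbf{A}\mathbf{1}_U\|^2=O(k^2np^2+knp)$. Separating the terms
with $v=v'$ and using the codegree bound, we get for $j\geq1$
\[
S_j\leq kp^{-j}+O\Big(\Big(1+\frac{\log n}{np^2}\Big)^{j-1}
\Big(k^2+\frac kp\Big)\Big).
\]
If $j=1$ or $np^2\geq\log n$, this is $O(k^2+kp^{-j})$. Otherwise the last term is
$O\big(kp^{-j}(kp+1)\log n/(np)\big)$. As $k=o(n)$, in all cases
\[
S_j=O(k^2)+o(kp^{-j}\log n).
\]

Sort the pairs of items with a common edge into $O(1)$ types, according to which
vertices of the two copies of $F-y$ coincide. For a given type, let $J$ be the
intersection of these copies, and let $j$ count its vertices that are images of
neighbors of $y$ in both items. The type contributes to $\Lambda$ at most
\[
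\frac{\theta^2(n^{v(F)-1}p^{e(F)})^2}{n^{v(J)}p^{e(J)}}\,S_j
=O\Big(\frac{k^2n^2p^2}{n^{v(J)}p^{e(J)}}\Big)
+o\Big(\frac{knp\log n}{n^{v(J)-1}p^{e(J)+j-1}}\Big).
\]
The first term is $O(k^2p)=o(knp)$. Next, $J$ together with $y$ and $j$ edges at
$y$ is a subgraph of $F$ on at least three vertices. So the second denominator is
at least $\min\{n^\delta,\nu\}=\Omega(\log n)$. Thus $\Lambda=o(\lambda)$.

By Lemma \ref{poisson} and (\ref{frames}), the probability that $G\in\cG$
satisfies (G1) and contains a frame whose system fails is at most
$\sum_{k\geq1}e^{-knp}=o(1)$.

Finally, given $H$ and $\pi$, form a frame on the $k$ given vertices, choosing
$A_i(v)$ among the $H$-neighbors of $v$ in $\pi^{-1}(\chi(z_i))$. Since
$\pi\in\cR(G,\lambda)$, there are at least $\eta\lambda>Lknp$ edge-disjoint
present items fitting $\pi$. For each of them $E(\phi)\subset G\cap K_\pi$, and
the edges at $\phi(y)$ are in $H$. Hence each $E(\phi)$ meets $M$.
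\end{proof}

\subsubsection*{Proof of Theorem \ref{main}}

\begin{proof}
Fix $0<\eps<1$, and suppose first that $p\geq(1+\eps)p^{\ast}$. Take $\xi$ from
Lemma \ref{low}. Assume (G1), (G2) and the conclusions of Lemmas \ref{stab},
\ref{light} and \ref{low}. Assume also the conclusion of Lemma \ref{high} for all
$S$, with $\xi/r$ in place of $\xi$ and $L=2^{r+2}C_1$.

Let $H$ be extremal. By Lemma \ref{stab}, some $\pi\in\cP$ minimizes the size of
$Q=H\setminus K_\pi$ over all maps $V\to[r]$, and $|Q|\leq\eps_nn^2p$. Put
$M=(G\cap K_\pi)\setminus H$. The graph $G\cap K_{\pi_G}$ is $F$-free, so Lemma
\ref{light} and (G2) give
\[
\Phi(G)\leq\frac{N(H)}{c\tau}\leq\frac{N(H\cap K_\pi)}{c\tau}+C_1|Q|
\leq g(G,\pi)-|M|+C_1|Q|.
\]
Hence
\begin{equation}
\pi\in\cR(G,C_1|Q|)\quad\text{and}\quad|M|\leq C_1|Q|.\label{key}
\end{equation}

Suppose that $Q\neq\emptyset$, and call a vertex \emph{high} if its degree in $Q$
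exceeds $\xi np$. If at least half of the edges of $Q$ avoid the high vertices,
then Lemma \ref{low}, applied to these edges, contradicts (\ref{key}).

Otherwise the number of high vertices is at least $|Q|/(4np)$ and at most
$2\eps_nn/\xi$. For a high vertex $v$, let $S(v)$ be the set of classes in which
$v$ has at least $\xi np/r$ neighbors in $H$. If $S(v)$ lay in the neighborhood of
a vertex $i$ of $P$, then giving $v$ the color $i$ would decrease $|Q|$. So $S(v)$
is as in (d). Some $k\geq|Q|/(2^{r+2}np)$ high vertices have the same set $S(v)$.
Since $Lknp\geq C_1|Q|$, Lemma \ref{high} contradicts (\ref{key}). Thus
$Q=\emptyset$, and $H$ is $P$-colorable.

\medskip
Next let $1/n\ll p<n^{-1/m_2(F)}/\log n$. Then $\nu=o(1)$, so whp only $o(n^2p)$
edges of $G$ lie in copies of $F$. An extremal graph that is maximal under
inclusion contains all other edges. By Chernoff's inequality, whp every partition
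of $V$ into $r$ classes has $\Omega(n^2p)$ edges of $G$ inside the classes. So
this extremal graph is not $P$-colorable.

\medskip
Finally, let $n^{-1/m_2(F)}/\log n\leq p\leq(1-\eps)p^{\ast}$, and put
$B=G\cap K_{\pi_G}$. As in \cite{HSZ}, we use rigidity to find an edge that can be
added to $B$. We claim that whp $B+e$ is $F$-free for some $e\in G\setminus B$.

Set $d=C_1e(F)\ell$. Call an edge \emph{tangled} if it lies in two copies of $F$
that share another edge. By (\ref{bal}), the expected number of tangled edges is
$O(n^{2-\delta}p\nu^2)$. Whp $G$ satisfies (G1) and (G2), has at most
$n^{2-\delta/2}p$ tangled edges, and has a set $Z$ as in Lemma \ref{rigid} for
$\cR(G,4d)$. Let $\mathcal{A}$ be the set of graphs with these properties for
which the claim fails.

Choose colors $i,j$, possibly equal, such that a new edge between classes $i$ and
$j$ of $P_\alpha(n)$ creates $(\zeta+o(1))n^{v(F)-2}$ copies of $F$. Each
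$G\in\mathcal{A}$ has $\Omega(n^2p)$ edges that join classes $i$ and $j$ of
$\pi_G$, avoid $Z$, and are not tangled. Let $e$ be one of them.

Write $\cK(G,e,x)$ for the set of copies of $F$ in $K_n$ through $e$ whose other
edges lie in $K_\pi$ for some $\pi\in\cR(G,x)$. Let $I$ consist of the members of
$\cK(G,e,2d)$ contained in $G$, and obtain $G'$ by deleting their edges other
than $e$. Then
\[
\Prob(G)=\Prob(G')\big(p/(1-p)\big)^{(e(F)-1)|I|}.
\]
At most $e(F)\ell$ edges are deleted, so (\ref{lip}) gives
\[
I\subset\cK(G',e,3d)\subset\cK(G,e,4d).
\]
The last set has at most $(\zeta+o(1))n^{v(F)-2}$ members, since the graphs
$K_\pi$ with $\pi\in\cR(G,4d)$ coincide outside $Z$.

Call an edge $f$ of $G'$ \emph{spare} if, for all $\pi\in\cR(G',d)$, it is not in
$K_\pi$ and $(G'\cap K_\pi)+f$ is $F$-free. The edge $e$ is spare, because
$\cR(G',d)\subset\cR(G,2d)$. On the other hand, $\pi_G\in\cR(G',d)$ and
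$G\in\mathcal{A}$. So every spare edge lies in a copy of $F$ in $G$ that contains
a deleted edge. Thus $G'$ has at most $(e(F)\ell)^2$ spare edges.

The triple $(G',e,I)$ determines $G$. Summing over $I$, then over the spare edges
$e$, and then over $G'$, we find that
\[
\Omega(n^2p)\,\Prob(\mathcal{A})\leq(e(F)\ell)^2e^{(1+o(1))\zeta\nu}.
\]
Here $\zeta\nu\leq(1-\eps)(2-1/m_2(F))\log n$, while
$n^2p\geq n^{2-1/m_2(F)}/\log n$. Hence $\Prob(\mathcal{A})=o(1)$, as claimed.

Take $e$ as in the claim, and suppose that all extremal graphs are $P$-colorable.
By Lemma \ref{stab}, each extremal $H$ has a $P$-coloring $\pi\in\cP$. By Lemma
\ref{light},
\[
N(H)\leq c\tau g(G,\pi)\leq c\tau\Phi(G)=N(B)\leq N(B+e).
\]
So $B+e$ is extremal, and it too has a $P$-coloring $\pi'\in\cP$. But then
$g(G,\pi')\geq N(B)/(c\tau)+1>\Phi(G)$, a contradiction.
\end{proof}

\subsubsection*{Proof of Theorem \ref{th1}}

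\begin{proof}
Take $F=K_{r+1}$, $P=K_r$ and $\alpha_i=1/r$. Conditions (a), (c) and (d) are
clear, and $\zeta=r^{1-r}$. For $T=K_m$, condition (b) is the stability theorem
of Ma and Qiu \cite{MQ}. For arbitrary $T$ and large $r$ it is due to Gerbner and
Hama Karim \cite{GH}, and Yang \cite{Yang} proved it for
$r\geq4v(T)^3+11v(T)^2$. In both cases $v(T)\leq r$, so
$m_2(T)<(r+2)/2=m_2(F)$, and Theorem \ref{main} applies.
\end{proof}

\subsubsection*{Proof of Theorem \ref{th2}}

\begin{proof}
For $F=K_3$, the threshold in Theorem \ref{main} is $\sqrt{3\log n/(2\zeta n)}$.

(i) Take $P=C_5$ and $\alpha_i=1/5$. Conditions (a) and (c) are clear, and (d)
holds since every independent set of $C_5$ lies in a neighborhood. Condition (b)
is due to Pikhurko, Slia\v{c}an and Tyros \cite[Theorem 1.3]{PST}. A new edge
creates $2n/5+O(1)$ triangles if it lies inside a class, and $n/5+O(1)$
otherwise. So $\zeta=1/5$. Also, $m_2(C_5)=4/3<2$.

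(ii) Take $P=K_2$ and $\alpha_{1,2}=(3\mp\sqrt3)/6$. Then $\zeta=\alpha_1$ and
$m_2(K_{1,4})=1$, and only (b) needs proof. Consider a triangle-free graph of
order $n$ with degrees $x_un$. It has $n^4\sum_ux_u^4/24+O(n^4)$ copies of
$K_{1,4}$, and $x_u+x_v\leq1$ for each edge $uv$. For $x,y>0$ with $x+y\leq1$,
\[
\frac{x^3+y^3}{1/x+1/y}=xy\big((x+y)^2-3xy\big)\leq\frac1{12},
\]
with equality only when $\{x,y\}=\{\alpha_1,\alpha_2\}$. Summing over the edges,
we get
\[
n\sum_ux_u^4=\sum_{uv}(x_u^3+x_v^3)
\leq\frac1{12}\sum_{uv}\Big(\frac1{x_u}+\frac1{x_v}\Big)\leq\frac{n^2}{12}.
\]
The graph $P_\alpha(n)$ attains this bound asymptotically. In any graph that does
so, all but $o(n^2)$ edges join a vertex of degree $(\alpha_1+o(1))n$ to a vertex
of degree $(\alpha_2+o(1))n$, and there are $(\alpha_1\alpha_2+o(1))n^2$ such
edges. The two kinds of vertices therefore number $(\alpha_2+o(1))n$ and
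$(\alpha_1+o(1))n$, and (b) follows.
\end{proof}

\section*{Concluding remarks}

The stability theorem of \cite{MQ} holds for every $F$ with $\chi(F)>m$. So
Theorem \ref{main} also covers $T=K_m$ and every edge-critical, strictly
$2$-balanced $F$ with $\chi(F)>m$ and $m_2(F)>m_2(K_m)$. For these pairs it gives
the exact form of the asymptotic theorem of \cite{AKS}.

The hypothesis $m_2(T)<m_2(F)$ was used to ensure that, near $p^{\ast}$, an edge
lies in polynomially many copies of $T$. Without it, even the asymptotic problem
behaves differently \cite{AKS,SS}. We leave this range open.\bigskip

\textbf{Question} \emph{Suppose that $(T,F)$ has a template $(P,\alpha)$ and that
$m_2(T)\geq m_2(F)$. For which $p$ are all $(T,F)$-extremal subgraphs of $G(n,p)$
whp $P$-colorable?}

\end{document}
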